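\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\hb}{\hat b}
\newcommand{\bPhi}{\bar\Phi}
\DeclareMathOperator{\Tr}{Tr}
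\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Poisson threshold for Gaussian Anderson Hamiltonians]{The threshold for Poisson statistics at the top of the spectrum of Gaussian Anderson Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the discrete Anderson Hamiltonian on a large box, with a stationary Gaussian potential whose law may depend on the size of the box. Under weak decay of correlations and a growth condition on the shape of the potential, we give a necessary and sufficient condition for the largest eigenvalues to have Poisson statistics. We also find the centring, given by one formula throughout the Poisson regime, and the localisation length. This removes the technical assumption in a theorem of Cannizzaro, Labb\'e and van Zuijlen and extends that theorem to eigenfunctions spread over many sites. The largest eigenvalue is shown to have Gumbel fluctuations without any short-range hypothesis.
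\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $Q_L=[-L/2,L/2]^d\cap\Z^d$ and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. This article studies the largest eigenvalues, as $L\to\infty$, of the Anderson Hamiltonian
\[
\cH_L=\Delta+\xi_L\qquad\text{on $Q_L$, with Dirichlet boundary conditions,}
\]
where $\xi_L$ is a random potential. These eigenvalues govern the long-time behaviour of the parabolic Anderson model $\partial_tu=\Delta u+\xi u$.

For i.i.d.\ potentials, Poisson limits are known in two main classes. In the single peak class, studied by Astrauskas \cite{As08,As16}, each top eigenfunction concentrates on one site. In the doubly exponential class, studied by Biskup and K\"onig \cite{BK16}, it has a non-trivial profile of bounded width. For correlated Gaussian potentials, early results are in \cite{As03}, and G\"artner, K\"onig and Molchanov \cite{GKM00} found the almost sure growth of the continuous parabolic model.

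The closest work to ours, and to our knowledge the strongest on this question, is by Cannizzaro, Labb\'e and van Zuijlen \cite{CLZ}. They prove a Poisson limit for long-range correlated Gaussian potentials under two restrictions. The first keeps the model in the single peak class. The second makes a first-order expansion of the eigenvalues accurate enough, and they leave its removal open. We address three questions.
\begin{enumerate}
\item For exactly which covariances is the top of the spectrum Poissonian?
\item Where are the eigenvalues centred, and how wide are the eigenfunctions?
\item What remains true without any short-range hypothesis?
\end{enumerate}

\subsection{The potential}

Throughout, $\xi_L$ is a centred stationary Gaussian field on $\Z^d$ with variance $1$ and covariance function $v_L$. We always assume the long-range condition of \cite{CLZ}, except that $v_L$ may change sign:
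\begin{equation}\label{e:LR}
\sup_{|x|\ge\rho_L}|v_L(x)|\ln|x|\longrightarrow0,\qquad \rho_L=e^{\sqrt{\ln L}}.
\end{equation}
Define $a_L\sim\sqrt{2d\ln L}$ by $\P(\xi_L(0)>a_L)=L^{-d}$. As in \cite{CLZ}, the \emph{shape} is
\[
S_L(x)=a_L(1-v_L(x)).
\]
It is the expected drop of the field at displacement $x$ from a site of height $a_L$. Our regularity hypothesis says that the shape keeps growing until it is large.

\begin{assumption}\label{a:G}
There are an integer $N_0\ge2$ and a sequence $\omega_L\to\infty$ such that
\[
S_L(y)\ge\min\{2S_L(x),\omega_L\}\qquad\text{whenever }|y|\ge N_0|x|.
\]
\end{assumption}

The condition that decides the eigenvalue statistics is
\begin{equation}\label{e:C}\tag{C}
\inf_{|x|\ge\sqrt{a_L}}a_L^2\,(1-v_L(x))\longrightarrow\infty .
\end{equation}
To interpret it, note that the top eigenvalues are spaced by $1/a_L$, which is the kinetic energy of a wave of width $\sqrt{a_L}$. Condition \eqref{e:C} asks that the shape be much larger than $1/a_L$ at that distance. We have two families of examples in mind.

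\smallskip
\noindent\textbf{The fields of \cite{CLZ}.} Let $1/d_L=\min_{|x|=1}(1-v_L(x))$. Definition 1.1 of \cite{CLZ} requires $v_L\ge0$ and
\begin{equation}\label{e:SR}
\mathfrak c/d_L\le1-v_L(x)\le e^{\mathfrak c'|x|}/d_L\qquad(x\ne0).
\end{equation}
The Poisson limit \cite[Theorem 1.6]{CLZ} further assumes $d_L\ll a_L$ and $\tau_L\ll(a_Ld_L)^{-1/2}$, where $\tau_L^2$ is the variance of the first-order correction to the eigenvalue. The lower bound in \eqref{e:SR} and $d_L\ll a_L$ already give Assumption~\ref{a:G}, with $\omega_L=\mathfrak ca_L/d_L$, and also \eqref{e:C}.

\smallskip
\noindent\textbf{Discretised continuum fields.} Let $v$ be a covariance function on $\R^d$ with $v(x)\ln|x|\to0$ at infinity, and let
\begin{equation}\label{e:ex}
v_L(x)=v(x/m_L),\qquad 1-v(x)\asymp\min\{|x|^\alpha,1\},\qquad 0<\alpha\le2,\quad 1\le m_L\le\sqrt{\rho_L}.
\end{equation}
Then \eqref{e:LR} holds. Since $S_L(x)\asymp a_L\min\{|x/m_L|^\alpha,1\}$, Assumption~\ref{a:G} holds for every such $m_L$. Condition \eqref{e:C} reads $m_L\ll a_L^{1/2+2/\alpha}$.

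\subsection{Main results}

Let $\lambda_{1,L}\ge\lambda_{2,L}\ge\dots$ be the eigenvalues of $\cH_L$, with orthonormal eigenfunctions $\varphi_{k,L}$. Let $x_{k,L}$ be a maximiser of $|\varphi_{k,L}|$, and fix signs by $\varphi_{k,L}(x_{k,L})>0$.

\begin{definition}
The top of the spectrum is \emph{Poissonian} if, for some $\alpha_L>0$ and $\beta_L\in\R$, the points $\alpha_L(\lambda_{k,L}-\beta_L)$ converge in law, vaguely on $(-\infty,\infty]$, to a Poisson process of intensity $e^{-u}\dd u$.
\end{definition}

Let $X$ be the random walk with generator $\Delta$, with law $\mathbf P_x$ when started at $x$. Our centring is
\begin{equation}\label{e:b}
b_L=\frac1{a_L}\ln\mathbf E_0\bigg[\exp\bigg(a_L\Big(\int_0^{a_L}\!\!\int_0^{a_L}v_L(X_s-X_t)\,\dd s\,\dd t\Big)^{1/2}\bigg)\,;\,X_{a_L}=0\bigg].
\end{equation}

\begin{theorem}[Eigenvalue statistics]\label{t:main}
Under Assumption~\ref{a:G}, the top of the spectrum is Poissonian if and only if \eqref{e:C} holds. In that case the point process
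\[
\Big(\frac{x_{k,L}}L,\;a_L(\lambda_{k,L}-b_L)\Big)_{1\le k\le\#Q_L}
\]
converges in law, vaguely on $[-\frac12,\frac12]^d\times(-\infty,\infty]$, to a Poisson process of intensity $\dd x\otimes e^{-u}\dd u$.
\end{theorem}

In particular, for the fields of \cite{CLZ} with $d_L\ll a_L$, no assumption on $\tau_L$ is needed. When that assumption does hold, $b_L$ agrees with the centring of \cite{CLZ} up to $o(1/a_L)$, since both give the same limit.

\begin{corollary}
For the fields \eqref{e:ex}, the top of the spectrum is Poissonian if and only if $m_L\ll a_L^{1/2+2/\alpha}$.
\end{corollary}

For smooth fields ($\alpha=2$) the exact range is thus $m_L\ll a_L^{3/2}$, where \cite{CLZ} covers $m_L\ll a_L^{1/2}$. For $v(x)=e^{-|x|}$ it is $m_L\ll a_L^{5/2}$, where \cite{CLZ} covers $m_L\ll a_L^{3/4}$. Both ranges include $d_L\asymp a_L$, the counterpart of the doubly exponential class.

The width of the eigenfunctions is found by balancing kinetic and potential energy:
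\[
\ell_L=\min\{r\in\{1,2,\dots\}:\ S_L(re_1)\ge r^{-2}\},\qquad e_1=(1,0,\dots,0).
\]
For the fields \eqref{e:ex}, $\ell_L\asymp\max\{1,(m_L^\alpha/a_L)^{1/(2+\alpha)}\}$.

\begin{theorem}[Localisation]\label{t:loc}
Suppose that Assumption~\ref{a:G} and \eqref{e:C} hold. There are $c,C>0$ such that for every $k\geq1$, with probability tending to one,
\begin{equation}\label{e:loc}
|\varphi_{k,L}(x)|\le C\ell_L^{-d/2}e^{-c|x-x_{k,L}|/\ell_L}+e^{-\rho_L}\qquad\text{for all }x\in Q_L .
\end{equation}
If moreover $s_L=\inf_{x\neq0}S_L(x)\to\infty$, then in probability
\begin{equation}\label{e:profile}
s_L\Big\|\varphi_{k,L}-\1_{\{x_{k,L}\}}-\sum_{|e|=1}\frac{\1_{\{x_{k,L}+e\}}}{S_L(e)}\Big\|_2\longrightarrow0.
\end{equation}
\end{theorem}

By normalisation, \eqref{e:loc} forces $\varphi_{k,L}(x_{k,L})\asymp\ell_L^{-d/2}$, so $\ell_L$ is the true width. The deterministic profile used in \cite{CLZ} has the same expansion \eqref{e:profile}, by the same computation. Hence \cite[Theorem 1.7]{CLZ} also holds without the assumption on $\tau_L$.

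The last theorem assumes only \eqref{e:LR}.

\begin{theorem}[General covariances]\label{t:gen}\leavevmode
\begin{enumerate}
\item[(a)] There is $\hb_L=a_L+O(1)$ such that $\P(a_L(\lambda_{1,L}-\hb_L)\le u)\to\exp(-e^{-u})$ for all $u\in\R$.
\item[(b)] If the top of the spectrum is Poissonian, then \eqref{e:C} holds.
\item[(c)] There is a field satisfying $v_L\ge0$, \eqref{e:LR}, \eqref{e:SR}, \eqref{e:C} and $d_L\asymp a_L$ for which the top of the spectrum is not Poissonian.
\end{enumerate}
\end{theorem}

By (c), Assumption~\ref{a:G} cannot be dropped from Theorem~\ref{t:main}. Also, for the class \eqref{e:SR} as a whole, $d_L\ll a_L$ cannot be relaxed to $d_L=O(a_L)$.

\begin{remark}
We do not identify the limiting point process when \eqref{e:C} fails. Nor do we revisit the matching of eigenvalues with ranked maxima of $\xi_L$ in \cite[Theorem 1.10]{CLZ}.
\end{remark}

\subsection{Strategy of proof and structure of the article}

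We keep the deterministic splitting into mesoscopic boxes from \cite{CLZ}, but we never expand an eigenvalue.

In Section~\ref{s:tail}, convexity of the principal eigenvalue and Ehrhard's inequality give the regularity of its tail. Ehrhard's inequality has been used in this way for other convex functionals, see \cite{PV18,Ch26}. Gaussian isoperimetry then lets us replace conditioning on a large eigenvalue by an exponential tilt. Section~\ref{s:dec} decorrelates the boxes by the interpolation method of Slepian and Berman \cite{LLR}. The method is also used in \cite{CLZ}; here we apply it directly to eigenvalues.

In Section~\ref{s:meso}, the Feynman--Kac formula and the standard size-biasing change of measure show that the tilted potential is a well of width $\ell_L$. That high peaks have such a shape is a familiar idea \cite{GKM00,CLZ}. The well has a spectral gap of order at least $\ell_L^{-2}\gg1/a_L$, so each box contributes at most one top eigenvalue. The formula \eqref{e:b} comes from an entropy estimate in the spirit of \cite{El18}, proved with Maurey's sampling argument \cite{Pi81}.

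Section~\ref{s:macro} assembles the boxes, proves that \eqref{e:C} is necessary, and gives the counterexample.

\subsection{Notation and standard estimates}\label{s:not}

We drop the index $L$ from $a,v,S,\xi,\rho,\omega,\ell$, and take $L$ large. Constants $c,C>0$ may change from line to line and depend on fixed parameters, but not on $L$. We write whp for ``with probability tending to one''. For finite $D\subset\Z^d$, $\lambda_k(D,V)$ is the $k$-th largest Dirichlet eigenvalue of $\Delta+V$ on $D$, and $\lambda_k(D)=\lambda_k(D,\xi)$. Since $2S(x)/a=\E(\xi(x)-\xi(0))^2$, the function $\sqrt S$ is even and subadditive.

\smallskip\noindent\emph{Gaussian estimates.} Let $\Phi$ be the standard normal distribution function and $\bPhi=1-\Phi$. We have $\Phi'(y)/\bPhi(y)=y+O(1/y)$ as $y\to\infty$, and for $r\ge0$
\begin{equation}\label{e:gauss}
\bPhi(y-r)\ge\bPhi(y)e^{yr-r^2/2},\qquad\bPhi(y+r)\le\bPhi(y)e^{-yr}.
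\end{equation}
Let $\mathsf g$ be a standard Gaussian vector. We use the following results.
\begin{itemize}
\item (Ehrhard \cite{Eh83}.) If $f$ is convex, then $t\mapsto\Phi^{-1}(\P(f(\mathsf g)\le t))$ is concave.
\item (Isoperimetry \cite{Bo75}.) If $\P(\mathsf g\in\mathcal A)=\bPhi(y)$, then the open Euclidean $r$-neighbourhood $\mathcal A^r$ has probability at least $\bPhi(y-r)$.
\item (Borell--TIS \cite{AT}.) For centred jointly Gaussian $W_i$ of variance at most $\sigma^2$, $\P(\max|W_i|>\E\max|W_i|+t)\le e^{-t^2/2\sigma^2}$. We bound expected maxima by Dudley's entropy integral \cite{AT}.
\end{itemize}

\noindent\emph{Quadratic forms.} Let $H=\Delta+V$ on a box, with principal eigenpair $(\lambda_1,\phi)$, $\phi>0$. Expanding the left side gives
\begin{equation}\label{e:GS}
\langle f\phi,(\lambda_1-H)f\phi\rangle=\sum_{\text{edges }\{x,y\}}\phi(x)\phi(y)(f(x)-f(y))^2 .
\end{equation}
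Similarly, if $\sum_i\chi_i^2=1$ and $\sum_i(\chi_i(x)-\chi_i(y))^2\le\eps$ for all $x\sim y$, then
\begin{equation}\label{e:IMS}
\langle f,Hf\rangle\le\sum_i\langle\chi_if,H\chi_if\rangle+d\eps\|f\|_2^2 .
\end{equation}

\noindent\emph{Heat kernels.} We have $\mathsf p_t(x)=\mathbf P_0(X_t=x)\le Ct^{-d/2}$. Let $\Delta_D$ be the Dirichlet Laplacian on $D$. Its explicit sine eigenbasis on a box gives a constant $T_0$ such that, for all integers $r\ge1$ and all $t>0$,
\begin{equation}\label{e:heat}
\begin{gathered}
\lambda_1(Q_r,0)\ge-Cr^{-2},\qquad e^{t\Delta_{Q_r}}(0,0)\ge cr^{-d}e^{-Ct/r^2},\\
e^{T_0r^2\Delta_{Q_{2r}}}(x,y)\ge cr^{-d}\quad(x,y\in Q_r).
\end{gathered}
\end{equation}

\noindent\emph{The splitting scheme.} Set
\[
w=\lceil e^a\rceil\geq\rho,\qquad R=\lceil e^{(3d+5)a}\rceil,\qquad B=Q_R,\qquad p=|B|/L^d,\qquad\theta=a-3d-2 .
\]
Note that $\ln|B|=O(a)$, so $|B|=L^{o(1)}$. For a set $U$, let $U^\circ=\{x\in U:\dist(x,U^c)>w\}$. Let $B_j=z_j+B$, $1\le j\le n$, be the translates of $B$ by $(R+2w)\Z^d$ that lie in $Q_L$, and let $U_L$ be their union. Then $np\to1$, and the boxes are at distance at least $2w$ from each other. Finally let $B^+=Q_{R+2w}$. Since $\bPhi(\theta-1)\le CL^{-d}e^{(3d+3)a}$, a union bound gives
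\begin{equation}\label{e:layer}
\P\Big(\max_{Q_L\setminus U_L^\circ}\xi>\theta-1\Big)\le Ce^{-a},\qquad\P\Big(\max_{B^+\setminus B^\circ}\xi>\theta-1\Big)\le Ce^{-a}p .
\end{equation}

\section{Large values of the principal eigenvalue}\label{s:tail}

This section and the next use only \eqref{e:LR}. Write $\xi|_B=\Gamma\mathsf g$, with $\mathsf g$ a standard Gaussian vector. The rows $\Gamma_x$ are unit vectors, and $|\Gamma_x-\Gamma_y|^2=2S(x-y)/a$. Hence $\lambda_1(B)$ is a convex $1$-Lipschitz function of $\mathsf g$. Put $F(t)=\P(\lambda_1(B)>t)$.

\subsection{Tail distribution}

\begin{proposition}\label{p:tail}
The function $\ln F$ is locally Lipschitz on $[a/2,\infty)$, and there
\begin{equation}\label{e:hazard}
-(\ln F)'(t)=t+O(1)\quad\text{a.e.}
\end{equation}
There is $\hb=\hb_L\in[a-3d-1,a]$ with $F(\hb)=p$. Moreover,
\begin{gather}
F(\hb+s/a)\sim pe^{-s}\quad(s\in\R\text{ fixed}),\qquad F(\hb-t)\le pe^{Cat}\quad(t\ge0),\label{e:tail}\\
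\E e^{a\lambda_1(B)}\le Ca\,e^{a\hb}p.\label{e:mom}
\end{gather}
\end{proposition}

\begin{proof}
Write $F=\bPhi\circ g$. By Ehrhard's inequality, $g$ is concave. We have
\begin{equation}\label{e:sand}
\max_B\xi-2d\le\lambda_1(B)\le\max_B\xi,
\end{equation}
so $\bPhi(t+2d)\le F(t)\le|B|\bPhi(t)$. By \eqref{e:gauss} and $\ln|B|=O(a)$, we have $|B|\bPhi(t)\le\bPhi(t-C)$ for $t\ge a/4$. Thus $g(t)-t$ is concave and bounded by a constant on $[a/4,\infty)$. It is therefore non-decreasing, with slope at most $C/t$ at any $t\ge a/2$. Now \eqref{e:hazard} follows from $-(\ln F)'=g'\,\Phi'(g)/\bPhi(g)$.

Clearly $F(a)\le p$. Let $t=a-d-1$. The set $B\cap w\Z^d$ has at least $c|B|e^{-da}$ points, with pairwise correlations at most $1/2$ by \eqref{e:LR}. Bonferroni's inequality and \eqref{e:gauss} give
\[
\P(\max_B\xi>t)\ge c|B|e^{-da}\bPhi(t)-|B|^2\bPhi(2t/\sqrt3)\ge cpe^a-L^{-4d/3+o(1)}>p .
\]
By \eqref{e:sand}, $F(a-3d-1)>p$, and $\hb$ exists by continuity.

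Integrating \eqref{e:hazard} gives \eqref{e:tail}; its second bound is trivial when $\hb-t<a/2$. It also gives
\[
e^{at}F(t)\le pe^{a\hb}\exp\big(-\tfrac12(t-\hb)^2+C|t-\hb|\big),\qquad t\ge a/2 .
\]
Insert this in $\E e^{a\lambda_1(B)}=\int ae^{at}F(t)\,\dd t$. By $F\le\min\{1,|B|\bPhi\}$, the range $t<a/2$ contributes at most $e^{3a^2/8+Ca}$. This is negligible, since $pe^{a\hb}\ge e^{a^2/2-Ca}$.
\end{proof}

\subsection{From conditioning to tilting}

Let $\tilde\P$ have density proportional to $e^{a\lambda_1(B)}$ with respect to $\P$. Markov's inequality would lose a factor $a$ in the next bound. We cannot afford that, since the divergence in \eqref{e:C} may be arbitrarily slow.

\begin{lemma}\label{l:transfer}
Fix $s\in\R$. If $\mathcal A$ is a Borel set of values of $\mathsf g$ on which $\lambda_1(B)>\hb+s/a$, then $\P(\mathcal A)\le Cp\,\tilde\P(\mathcal A^1)$.
\end{lemma}

\begin{proof}
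Let $u=\hb+s/a$ and $\P(\mathcal A)=\bPhi(y)$. Then $y\ge g(u)\ge a-C$. By the Lipschitz property, $\lambda_1(B)\ge u-\dist(\mathsf g,\mathcal A)$. Isoperimetry and \eqref{e:gauss} give
\begin{align*}
\E[e^{a\lambda_1(B)};\mathcal A^1]&\ge e^{au}\int_0^1ae^{-ar}\,\P(\mathcal A^r)\,\dd r\\
&\ge ae^{au}\,\P(\mathcal A)\int_0^1e^{(y-a)r-r^2/2}\,\dd r\ge ca\,e^{au}\,\P(\mathcal A).
\end{align*}
It remains to use \eqref{e:mom}.
\end{proof}

\section{Statistics of the principal eigenvalues of the boxes}\label{s:dec}

\begin{proposition}\label{p:PPP}
The points $(z_j/L,a(\lambda_1(B_j)-\hb))_{j\le n}$ converge in law to a Poisson process of intensity $\dd x\otimes e^{-u}\dd u$ on $[-\frac12,\frac12]^d\times(-\infty,\infty]$. For fixed $s$, the number of $j$ with $\lambda_1(B_j)>\hb+s/a$ has bounded second moment.
\end{proposition}

\begin{proof}
\emph{Step 1: Interpolation.} Let $\xi^0,\xi^1$ be independent centred Gaussian vectors on $U_L$, with covariances $\Sigma^0,\Sigma^1$ that agree inside each box. Set $\xi^t=\sqrt{1-t}\,\xi^0+\sqrt t\,\xi^1$ and $Y_j^t=\lambda_1(B_j,\xi^t)$. The gradient of $\lambda_1(B_j,\cdot)$ is the probability vector $\phi_j^2$, where $\phi_j$ is the principal eigenfunction. For bounded smooth $h_j$ with bounded derivatives, Gaussian integration by parts gives
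\begin{equation}\label{e:interp}
\frac{\dd}{\dd t}\E\prod_jh_j(Y^t_j)=\sum_{i<j}\E\Big[\langle\phi_i^2,(\Sigma^1-\Sigma^0)\phi_j^2\rangle\,h_i'(Y^t_i)h_j'(Y^t_j)\prod_{k\ne i,j}h_k(Y^t_k)\Big].
\end{equation}
No second derivative of an eigenvalue appears, so the formula can be justified by mollifying $\lambda_1(B_j,\cdot)$. From now on $\xi^1$ has the law of $\xi$, and $\xi^0$ is independent across boxes.

\emph{Step 2: Two boxes.} Let $u=\hb+s/a$ and $\eps_{ij}=\max_{x\in B_i,y\in B_j}|v(x-y)|$. We claim that
\begin{equation}\label{e:pair}
\P(Y_i^t>u,\,Y_j^t>u)\le Cp^2e^{Ca^2\eps_{ij}},\qquad i\neq j,\quad t\in[0,1].
\end{equation}
Let $G,G_i,G_j$ be further independent $\mathcal N(0,\eps_{ij})$ variables. Compare the field $\xi^t$, shifted by $G_i$ on $B_i$ and by $G_j$ on $B_j$, with the field $\xi^0+G$. Their covariances agree inside each box, and the second has larger covariances across the two boxes. Apply \eqref{e:interp} to this pair of fields, with increasing approximations of $\1_{(u,\infty)}$. We get
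\[
\tfrac14\P(Y_i^t>u,Y_j^t>u)\le\P(Y_i^t+G_i>u,Y_j^t+G_j>u)\le\E[F(u-G)^2].
\]
By \eqref{e:tail}, the right side is at most $Cp^2\E e^{Ca|G|}$. This proves \eqref{e:pair}.

\emph{Step 3: Summation.} By \eqref{e:LR}, $\max_{i\ne j}\eps_{ij}\to0$, so $e^{Ca^2\eps_{ij}}=L^{o(1)}$ uniformly. At most $CnL^{d/2}$ pairs of boxes are closer than $\sqrt L$. For all other pairs, $a^2\eps_{ij}\to0$ uniformly. Since $np\to1$ and $p=L^{-d+o(1)}$,
\begin{equation}\label{e:sums}
\sum_{i\ne j}p^2e^{Ca^2\eps_{ij}}=O(1),\qquad\sum_{i\ne j}a^2\eps_{ij}\,p^2e^{Ca^2\eps_{ij}}\to0 .
\end{equation}
The first estimate gives the second moment bound.

Let $f(x,y)\ge0$ be smooth, zero for $y\le s$, and independent of $y$ for large $y$. Take $h_j(\lambda)=\exp(-f(z_j/L,a(\lambda-\hb)))$, so that $|h_j'|\le Ca\1_{(u,\infty)}$. By \eqref{e:pair} and \eqref{e:sums}, the derivative \eqref{e:interp} tends to $0$ uniformly in $t$. At $t=0$ the boxes are independent, and \eqref{e:tail} gives
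\[
\prod_j\E h_j(Y_j^0)\longrightarrow\exp\Big(-\iint(1-e^{-f(x,y)})\,\dd x\,e^{-y}\dd y\Big).
\]
So the Laplace functionals converge to that of the Poisson process.
\end{proof}

\section{The mesoscopic eigenproblem}\label{s:meso}

In this section Assumption~\ref{a:G} and \eqref{e:C} hold. Let $\cG(\eps,A)$ be the set of potentials $V$ on $B$ for which there is a \emph{centre} $x_0\in B^\circ$ with
\begin{equation}\label{e:good}
|V(x)-V(x_0)+S(x-x_0)|\le\eps S(x-x_0)+A\ell^{-2}\qquad\text{for all }x\in B .
\end{equation}
The main result of the section is the following.

\begin{theorem}\label{t:meso}\leavevmode
\begin{enumerate}
\item For each $\eps\in(0,\frac12]$ there is $A>0$ such that, for every $s\in\R$,
\[
\P\big(\lambda_1(B)>\hb+s/a,\ \xi|_B\notin\cG(\eps,A)\big)=o(p).
\]
\item We have $a(\hb_L-b_L)\to0$.
\end{enumerate}
\end{theorem}

\subsection{The shape at scale $\ell$}

\begin{lemma}\label{l:shape}
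We have $K:=a/\ell^2\to\infty$. With $\gamma=\ln2/\ln N_0$, and for every fixed $M$,
\begin{align}
S(x)&\ge c\min\{\ell^{-2}(|x|/\ell)^\gamma,\omega\}&&\text{if }|x|\ge\ell,\label{e:Slow}\\
S(x)&\le C_M\,\ell^{-2}(|x|/\ell)^\gamma&&\text{if }\ell\ge2\text{ and }|x|\le M\ell,\label{e:Sup}\\
S(x)&\ge c\min\{\max\nolimits_{|e|=1}S(e),\omega\}&&\text{if }x\ne0.\label{e:Siso}
\end{align}
Moreover, for each $\eps>0$, whp
\begin{equation}\label{e:noise}
|\xi(x)-\xi(0)|\le\eps(S(x)+\ell^{-2})\qquad\text{for all }x\in Q_{2R}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $k\geq1$ and let $r=\lceil\sqrt a/k\rceil$. By subadditivity and \eqref{e:C}, $r^2S(re_1)\ge k^{-4}aS(kre_1)\to\infty$. So $\ell\le r$ eventually, and $K\to\infty$ because $k$ is arbitrary.

Let $0<|x|\le|y|$, and choose $k\ge0$ with $N_0^k\le|y|/|x|<N_0^{k+1}$. Apply Assumption~\ref{a:G} along the chain $x,N_0x,\dots,N_0^kx,N_0y$, and use $S(N_0y)\le N_0^2S(y)$. This gives
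\begin{equation}\label{e:power}
S(y)\ge N_0^{-2}\min\{(|y|/|x|)^\gamma S(x),\omega\}.
\end{equation}
Both \eqref{e:Slow} and \eqref{e:Siso} follow. If $\ell\ge2$, then $S((\ell-1)e_1)\le4\ell^{-2}\le1$. So \eqref{e:power} with $y=(\ell-1)e_1$ gives \eqref{e:Sup} for $|x|\le\ell-1$. Subadditivity extends it to $|x|\le M\ell$.

For \eqref{e:noise}, cover $Q_{2R}$ by cubes $z+Q_\ell$ with $z\in\ell\Z^d\cap Q_{3R}$; these are single sites if $\ell=1$. Put $\mathsf m_z=S(z)+\ell^{-2}$. On $z+Q_\ell$ we have $S(x)+\ell^{-2}\asymp\mathsf m_z$, by \eqref{e:Sup} and subadditivity. So $\xi(x)-\xi(0)$ has variance at most $C\mathsf m_z/a$ there. By \eqref{e:Sup} and Dudley's bound,
\[
\E\max_{x\in z+Q_\ell}|\xi(x)-\xi(0)|\le C\sqrt{\mathsf m_z/a}+C\ell^{-1}a^{-1/2}\le C\mathsf m_z/\sqrt K .
\]
By Borell--TIS, \eqref{e:noise} fails on this cube with probability at most $e^{-ca\mathsf m_z}$. By \eqref{e:Slow}, the sum of these probabilities is at most
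\[
\sum_{y\in\Z^d}e^{-cK(1+|y|^\gamma)}+CR^de^{-ca\omega}.
\]
This tends to $0$, because $\ln R=O(a)$.
\end{proof}

\subsection{The spectrum of a well}

The next lemma is deterministic.

\begin{lemma}\label{l:det}
Fix $A>0$. Let $V\in\cG(\frac12,A)$ have centre $x_0$, and let $H=\Delta+V$ on $B$, with eigenvalues $\lambda_k$ and principal eigenfunction $\phi>0$. Then, with constants independent of $V$,
\begin{equation}\label{e:det}
\lambda_1-\lambda_2\ge c\ell^{-2},\qquad\Tr e^{aH}\le(1+Ce^{-cK})e^{a\lambda_1},\qquad\phi(x)\le C\ell^{-d/2}e^{-c|x-x_0|/\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Translate space and add a constant to $V$ so that $x_0=0$ and $V(0)=0$. Then
\[
-\tfrac32S-A\ell^{-2}\le V\le-\tfrac12S+A\ell^{-2}.
\]
Restricting to $Q_\ell$ and using \eqref{e:Sup} and \eqref{e:heat}, we find $-A_1\ell^{-2}\le\lambda_1\le A\ell^{-2}$ for a constant $A_1>0$. Set $A_2=A+2A_1+2$. By \eqref{e:Slow}, there is a fixed integer $M$ such that $S\ge4(A+A_2)\ell^{-2}$ outside $Q_r$, where $r=M\ell$. The domain contains $Q_{2r}$, because $r\ll w$.

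Call an eigenpair $(\lambda_k,\phi_k)$ \emph{high} if $\lambda_k\ge-A_2\ell^{-2}$. A unit vector $\psi$ in the span of the high eigenfunctions satisfies $\sum V\psi^2\ge-A_2\ell^{-2}$. By the choice of $r$, it follows that
\begin{equation}\label{e:mass}
\sum_{x\in Q_r}\psi(x)^2\ge\tfrac12 .
\end{equation}
Let $t=T_0r^2$. By the Feynman--Kac formula, $e^{tH}(x,y)\le C\mathsf p_t(x-y)\le C\ell^{-d}$. Hence
\begin{equation}\label{e:supn}
\sum_{k\text{ high}}\phi_k(x)^2\le Ce^{tH}(x,x)\le C\ell^{-d}.
\end{equation}
Summing over $Q_r$ and using \eqref{e:mass} shows that there are at most $C$ high eigenvalues.

\emph{The gap.} We may assume that $\lambda_2$ is high, as otherwise $\lambda_1-\lambda_2\ge\ell^{-2}$. We first check that $S\le C\ell^{-2}$ on $Q_{2r}$. For $\ell\ge2$ this is \eqref{e:Sup}. Let $\ell=1$. If $S\ge4(A+A_2)$ away from $0$, then \eqref{e:mass} holds with $\{0\}$ in place of $Q_r$, which is impossible on a two-dimensional space. So \eqref{e:Siso} gives $\max_{|e|=1}S(e)\le C$, and subadditivity gives the claim.

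Thus $V\ge-C\ell^{-2}$ on $Q_{2r}$, and \eqref{e:heat} gives $e^{tH}(x,y)\ge c\ell^{-d}$ for $x,y\in Q_r$. Choose a unit vector $\psi$ in the span of $\phi_1,\phi_2$ with $\sum_{Q_r}\psi=0$. By \eqref{e:mass} and \eqref{e:supn}, its positive and negative parts satisfy $\sum_{Q_r}\psi^\pm=\frac12\sum_{Q_r}|\psi|\ge c\ell^{d/2}$. Therefore
\[
e^{t\lambda_2}\le\langle\psi,e^{tH}\psi\rangle=\langle|\psi|,e^{tH}|\psi|\rangle-4\langle\psi^+,e^{tH}\psi^-\rangle\le e^{t\lambda_1}-c .
\]
Since $t\lambda_1\le C$, this gives $t(\lambda_1-\lambda_2)\ge c$.

\emph{The trace.} The Golden--Thompson inequality $\Tr e^{P+P'}\le\Tr(e^Pe^{P'})$ and \eqref{e:Slow} give
\[
\Tr e^{aH/2}\le\mathsf p_{a/2}(0)\sum_xe^{aV(x)/2}\le Ca^{-d/2}e^{AK/2}\big(\ell^d+|B|e^{-ca\omega}\big)\le Ce^{AK/2}.
\]
So the eigenvalues that are not high contribute at most $Ce^{(A-A_2)K/2}\le Ce^{-K}e^{a\lambda_1}$ to $\Tr e^{aH}$. There are at most $C$ high ones besides $\lambda_1$, and each contributes at most $e^{-cK}e^{a\lambda_1}$.

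\emph{The decay.} We use Agmon's method. Apply \eqref{e:GS} to $f(x)=\exp(\eta\dist(x,Q_r)/\ell)$, with $\eta\in(0,1)$. We have $\lambda_1-V\ge\ell^{-2}$ outside $Q_r$, and $\lambda_1-V\ge-C\ell^{-2}$ on $Q_r$. Hence
\[
\ell^{-2}\|f\phi\|_2^2-C\ell^{-2}\le C\eta^2\ell^{-2}\|f\phi\|_2^2 ,
\]
and $\|f\phi\|_2\le C$ for a small fixed $\eta$. By $\phi=e^{-t\lambda_1}e^{tH}\phi$ and Cauchy--Schwarz,
\[
\phi(x)^2\le C\sum_y\frac{\mathsf p_t(x-y)^2}{f(y)^2}\le\frac{C\ell^{-d}}{f(x)^2}\,\mathbf E_0e^{2\eta|X_t|/\ell}\le\frac{C\ell^{-d}}{f(x)^2}.\qedhere
\]
\end{proof}

\subsection{The tilted potential}

For a path $X=(X_s)_{s\le a}$, let $\mu_X=a^{-1}\int_0^a\delta_{X_s}\dd s$ be its occupation measure. For a signed measure $\mu$, write $\xi(\mu)=\sum_x\xi(x)\mu(x)$ and $\|\mu\|_v^2=\E\,\xi(\mu)^2$. Put
\[
q_X=\sum_{x,y}\mu_X(x)\mu_X(y)S(x-y)=a(1-\|\mu_X\|_v^2),\qquad Z=\mathbf E_0[e^{-aq_X/2};X_a=0].
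\]
Let $\nu_0$ be the probability measure $Z^{-1}e^{-aq_X/2}\1_{\{X_a=0\}}\mathbf P_0(\dd X)$. A path that stays in $Q_\ell$ has $q_X\le C\ell^{-2}$. So \eqref{e:heat} gives $Z\ge c\ell^{-d}e^{-CK}\ge ce^{-CK}\mathsf p_a(0)$. Hence, for a large constant $A_0$,
\begin{equation}\label{e:q}
\nu_0(q_X>A_0\ell^{-2})\le Ce^{CK-A_0K/2}\longrightarrow0 .
\end{equation}

Now let $H=\Delta+\xi$ on $B$, and $\cM=\E\Tr e^{aH}$. By the Feynman--Kac formula,
\[
\nu(\dd X)=\frac{e^{a^2/2}}{\cM}\sum_{x\in B}e^{-aq_X/2}\,\1_{\{X_a=x,\ X\subset B\}}\mathbf P_x(\dd X)
\]
is a probability measure, and
\begin{equation}\label{e:D}
\cD:=\frac{\Tr e^{aH}}{\cM}=\int e^{\Lambda_X}\nu(\dd X),\qquad\Lambda_X=a\xi(\mu_X)-\frac{a^2}2\|\mu_X\|_v^2 .
\end{equation}
The constant path shows that $Z\ge e^{-2da}$, while the walk makes more than $a^2$ jumps with probability at most $e^{-a^2}$. Also $|B^\circ|\sim|B|$ and $w\gg a^2$. The constraint $X\subset B$ is therefore negligible:
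\begin{equation}\label{e:M}
\cM\sim|B|e^{a^2/2}Z,\qquad\nu(X_0=x)\le2/|B|,
\end{equation}
and $\nu$ is at vanishing total variation distance from $\nu_0$ translated by an independent uniform point of $B$. In particular, the set
\[
\mathcal X=\big\{X:\ q_X\le A_0\ell^{-2},\ X\subset B^\circ,\ \max\nolimits_s|X_s-X_0|\le a^2\big\}
\]
satisfies $\nu(\mathcal X)\to1$.

Define a joint law of path and field by $\Q(\dd X,\dd\xi)=e^{\Lambda_X}\nu(\dd X)\P(\dd\xi)$. The $\xi$-marginal of $\Q$ is $\cD\,\P$. By the Cameron--Martin formula, under $\Q$ the path has law $\nu$ and
\begin{equation}\label{e:plant}
\xi=\xi'+a\,v*\mu_X=\xi'+a-S*\mu_X,
\end{equation}
where $\xi'$ has law $\P$ and is independent of $X$.

\begin{proof}[Proof of Theorem~\ref{t:meso}(1)]
Let $X\in\mathcal X$. Since $q_X$ is the $\mu_X$-average of $S*\mu_X$, the path visits a point $x_0$ with $S*\mu_X(x_0)\le A_0\ell^{-2}$. By subadditivity of $\sqrt S$ and Minkowski's inequality in $L^2(\mu_X)$,
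\[
\big|\sqrt{S*\mu_X(x)}-\sqrt{S(x-x_0)}\big|\le\sqrt{S*\mu_X(x_0)}.
\]
Hence
\[
|S*\mu_X(x)-S(x-x_0)|\le\tfrac\eps4S(x-x_0)+(1+\tfrac4\eps)A_0\ell^{-2}.
\]
The point $x_0$ depends only on $X$, so \eqref{e:noise} applies to $\xi'(x_0+\cdot)$. With \eqref{e:plant}, we obtain $A=A(\eps)$ such that
\begin{equation}\label{e:Qgood}
\Q\big(\xi|_B\in\cG(\eps/2,A-1)\big)\to1 .
\end{equation}
By Lemma~\ref{l:det}, the ratio $e^{a\lambda_1(B)}/\Tr e^{aH}\leq1$ then tends to $1$ in $\Q$-probability. Consequently
\begin{equation}\label{e:TV}
\E e^{a\lambda_1(B)}\sim\cM,\qquad\|\tilde\P-\cD\,\P\|_{\mathrm{TV}}\to0,
\end{equation}
and \eqref{e:Qgood} holds under $\tilde\P$ as well.

Moving $\mathsf g$ by at most $1$ changes $\xi(x)-\xi(x_0)$ by at most
\[
\sqrt{2S(x-x_0)/a}\le\tfrac\eps2S(x-x_0)+\tfrac1{\eps a}\le\tfrac\eps2S(x-x_0)+\ell^{-2}.
\]
So if $\mathcal A$ is the event in the statement, then $\xi|_B\notin\cG(\eps/2,A-1)$ on $\mathcal A^1$. Thus $\tilde\P(\mathcal A^1)\to0$, and Lemma~\ref{l:transfer} concludes the proof.
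\end{proof}

\subsection{The centring}

We need the value of $\cD$ under $\Q$, but only to a low precision.

\begin{lemma}\label{l:ent}
In $\Q$-probability, $a^{-1}(\ln\cD-\Lambda_X+\ln|B|)\to0$.
\end{lemma}

\begin{proof}
For another path $Y$, \eqref{e:plant} gives
\begin{equation}\label{e:diff}
\Lambda_Y-\Lambda_X=a\xi'(\mu_Y-\mu_X)-\tfrac{a^2}2\|\mu_Y-\mu_X\|_v^2 .
\end{equation}

\emph{Upper bound.} Given $\xi$, the path $X$ has law $\cD^{-1}e^{\Lambda_Y}\nu(\dd Y)$. So $X_0$ has conditional law $e^{aH}(x,x)/\Tr e^{aH}$. By \eqref{e:Qgood} and Lemma~\ref{l:det}, whp this law gives mass $1-o(1)$ to a ball of radius $a$. Hence whp
\[
\cD\le2e^{\Lambda_X}\int\1_{\{|Y_0-X_0|\le2a\}}\,e^{\Lambda_Y-\Lambda_X}\nu(\dd Y).
\]
By \eqref{e:diff} and \eqref{e:M}, the integral has expectation at most $Ca^d/|B|$. Markov's inequality gives $\cD\le a^{d+1}e^{\Lambda_X}/|B|$ whp.

\emph{Lower bound.} Let $X\in\mathcal X$ and $k=\lceil\sqrt a\rceil$. The empirical measure of $k$ independent samples from $\mu_X$ is at mean squared $\|\cdot\|_v$-distance $q_X/(ak)$ from $\mu_X$. So the path visits points $y_1,\dots,y_k$ with
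\[
\Big\|\mu_X-\frac1k\sum_i\delta_{y_i}\Big\|_v^2\le A_0a^{-3/2}.
\]
Take the first such tuple in some fixed order, and partition $\mathcal X$ according to $(X_0,y_1,\dots,y_k)$. There are at most $|B|(3a^2)^{dk}\le|B|\exp(a^{2/3})$ cells. Therefore whp the cell $\mathcal C$ containing $X$ has $\nu(\mathcal C)\ge|B|^{-1}\exp(-2a^{2/3})$. By Jensen's inequality,
\[
\ln\cD-\Lambda_X\ge\ln\nu(\mathcal C)+\frac1{\nu(\mathcal C)}\int_{\mathcal C}(\Lambda_Y-\Lambda_X)\,\nu(\dd Y).
\]
By \eqref{e:diff}, given $X$ the last term is Gaussian, with mean and variance $O(\sqrt a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:meso}(2)]
Let $b^0=a+a^{-1}\ln Z\in[a-2d,a]$. By \eqref{e:q}, it suffices to work along a subsequence on which the law of $q_X$ under $\nu_0$ converges, to that of some $q\in[0,A_0]$.

Under $\Q$ we have $\Lambda_X=a\xi'(\mu_X)+a^2/2-aq_X/2$. Combining Lemmas~\ref{l:det} and~\ref{l:ent} with \eqref{e:D} and \eqref{e:M} gives, in $\Q$-probability,
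\[
\lambda_1(B)=a^{-1}\ln\Tr e^{aH}+o(1)=b^0+\xi'(\mu_X)-q_X/2+o(1).
\]
Given $X$, the variable $\xi'(\mu_X)$ is $\mathcal N(0,1-q_X/a)$. By \eqref{e:TV}, under $\tilde\P$ the variable $\lambda_1(B)-b^0$ therefore converges in law to $G-q/2$, with $G$ standard normal and independent of $q$.

Subtract from $\lambda_1(B)-b^0$ an independent exponential variable of mean $1/a$. This does not change the limit, and under $\tilde\P$ the result has density
\[
f_L(t)=\frac{a\,e^{a(b^0+t)}F(b^0+t)}{\E e^{a\lambda_1(B)}}.
\]
By \eqref{e:hazard}, $\ln f_L$ is Lipschitz on $[-1,1]$, uniformly in $L$. Convergence in law thus implies convergence of the densities at $0$, that is, $f_L(0)\to\kappa_0/\sqrt{2\pi}$ with $\kappa_0=\E e^{-q^2/8}>0$. Using \eqref{e:TV} and \eqref{e:M},
\[
F(b^0)\sim\frac{\kappa_0}{\sqrt{2\pi}\,a}\,e^{-ab^0}|B|e^{a^2/2}Z=\kappa_0|B|\frac{e^{-a^2/2}}{\sqrt{2\pi}\,a}\sim\kappa_0\,p .
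\]
By \eqref{e:hazard} again, $a(\hb-b^0)\to\ln\kappa_0$.

On the other hand, \eqref{e:b} can be written as
\[
e^{a(b_L-b^0)}=\int\exp\Big(a^2\Big[\sqrt{1-q_X/a}-1+\frac{q_X}{2a}\Big]\Big)\,\nu_0(\dd X).
\]
The exponent is non-positive, and equals $-q_X^2/8+O(1/a)$ when $q_X\le A_0$. So $a(b_L-b^0)\to\ln\kappa_0$ too.
\end{proof}

\section{The macroscopic eigenproblem}\label{s:macro}

\subsection{From the boxes to $Q_L$}

\begin{lemma}\label{l:patch}
Let $U\subset D$ be finite sets and suppose that $V\le\theta$ on $D\setminus U^\circ$. Then, for $k\le|U|$,
\[
\lambda_k(U,V)\le\lambda_k(D,V)\le\max\{\lambda_k(U,V),\theta\}+Cw^{-2}.
\]
\end{lemma}

\begin{proof}
The first inequality is the min-max principle. For the second, apply \eqref{e:IMS} with $\chi_1=\sin\vartheta$ and $\chi_2=\cos\vartheta$, where $\vartheta=\frac\pi2\min\{1,\dist(\cdot,U^c)/w\}$. The map $f\mapsto(\chi_1f,\chi_2f)$ is an isometry into $\ell^2(U)\oplus\ell^2(D\setminus U^\circ)$. On the second summand $\Delta+V\le\theta$. We conclude by the min-max principle.
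\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}(a)]
By \eqref{e:layer}, whp Lemma~\ref{l:patch} applies to $U_L\subset Q_L$. We have $\lambda_1(U_L)=\max_j\lambda_1(B_j)$, $\theta\le\hb-1$ and $w^{-2}\ll1/a$. So the claim follows from Proposition~\ref{p:PPP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loc}, and of Theorem~\ref{t:main} when \eqref{e:C} holds]
Fix $k$. Order the boxes so that the numbers $\hat\lambda_i=\lambda_1(B_{j_i})$ are non-increasing. By Proposition~\ref{p:PPP}, the variables $a(\hat\lambda_i-\hb)$, $i\le k+1$, are tight, and whp $\hat\lambda_i-\hat\lambda_{i+1}\ge a^{-2}$ for $i\le k$. By Theorem~\ref{t:meso}(1) and a union bound over the $n\sim1/p$ boxes, whp the potentials on $B_{j_1},\dots,B_{j_{k+1}}$ are translates of elements of $\cG(\frac12,A)$.

By Lemma~\ref{l:det}, each of these boxes has a spectral gap of at least $cK/a\gg1/a$. So whp $\lambda_i(U_L)=\hat\lambda_i$ for $i\le k+1$. Lemma~\ref{l:patch} then gives
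\begin{equation}\label{e:close}
0\le\lambda_{i,L}-\hat\lambda_i\le Cw^{-2},\qquad i\le k+1 .
\end{equation}

Let $\phi$ be the principal eigenfunction of $B_{j_k}$, extended by zero, and let $x_0\in B_{j_k}^\circ$ be the centre. By \eqref{e:det}, $\|(\cH_L-\hat\lambda_k)\phi\|_2\le Ce^{-cw/\ell}$. By \eqref{e:close}, every eigenvalue of $\cH_L$ other than $\lambda_{k,L}$ is at distance at least $a^{-2}/2$ from $\hat\lambda_k$. Expanding $\phi$ in the eigenbasis of $\cH_L$, we get, for one choice of sign,
\begin{equation}\label{e:vec}
\|\phi\mp\varphi_{k,L}\|_2\le Ca^2e^{-cw/\ell}\le e^{-\rho}.
\end{equation}
By \eqref{e:det}, $\|\phi\|_1\le C\ell^{d/2}$, so $\max\phi\ge c\ell^{-d/2}$. It follows that $|x_{k,L}-x_0|\le C\ell$, that \eqref{e:vec} holds for $\phi-\varphi_{k,L}$, and that \eqref{e:loc} holds.

In particular $|x_{k,L}-z_{j_k}|\le CR\ll L$. As $k$ is arbitrary, the convergence in Theorem~\ref{t:main} follows from \eqref{e:close}, Proposition~\ref{p:PPP} and Theorem~\ref{t:meso}(2).

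Suppose finally that $s_L\to\infty$, so that $\ell=1$. Fix a small $\eps>0$ and use $\cG(\eps,A(\eps))$ instead. Then $\xi$ is maximal over $B_{j_k}$ at $x_0$, so $\hat\lambda_k-\xi(x_0)\in[-2d,0]$. By \eqref{e:good}, the eigenvalue equation at $x\in B_{j_k}\setminus\{x_0\}$ reads
\[
(1+O(\eps))\,S(x-x_0)\,\phi(x)=\sum_{y\sim x}\phi(y).
\]
This first gives $\|\phi\1_{\{x\ne x_0\}}\|_2\le C/s_L$. Hence $\phi(x_0)=1-O(s_L^{-2})$ and $x_{k,L}=x_0$. The right side of the equation is then $\1_{\{x\sim x_0\}}$ up to an error $O(1/s_L)$ in $\ell^2$. So whp the quantity in \eqref{e:profile} is at most $C\eps$, with $C$ independent of $\eps$.
\end{proof}

\subsection{Necessity of condition \eqref{e:C}}

We now prove Theorem~\ref{t:gen}(b), which also completes the proof of Theorem~\ref{t:main}. The idea is that, if \eqref{e:C} fails, a translate of the principal eigenfunction is a second state of nearly the same energy.

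\begin{proof}[Proof of Theorem~\ref{t:gen}(b)]
\emph{Step 1: One eigenvalue per box.} Suppose the top of the spectrum is Poissonian. By part (a) and the convergence of types theorem, $\alpha_L\sim a$ and $a(\beta_L-\hb)\to0$. Fix $s$ and set $u=\hb+s/a$. Let $N$ count the eigenvalues of $\cH_L$ above $u$. For $i=1,2$, let $N_i$ count the boxes with $\lambda_i(B_j)>u$. By the min-max principle, $N\ge N_1+N_2$. Both $N$ and $N_1$ converge in law to a Poisson variable of mean $e^{-s}$, so $\P(N_2>0)\to0$. Since $N_2\le N_1$ has bounded second moment, $\E N_2\to0$. Thus
\begin{equation}\label{e:minami}
\P(\lambda_2(B)>\hb+s/a)=o(p)\qquad\text{for every }s\in\R .
\end{equation}

Assume that \eqref{e:C} fails. Along a subsequence, there are $h=h_L$ and a constant $C_0\geq1$ with $|h|\ge\sqrt a$ and $1-v(h)\le C_0/a^2$. By \eqref{e:LR}, $|h|\le w$. Write $\lambda_k=\lambda_k(B)$, and let $\phi$ be the principal eigenfunction of $B$, extended by zero. Put $\phi_\pm=\phi(\cdot\mp h)$, which are supported in $B^+$. With $\mathcal E(f)=\langle f,(\Delta+\xi)f\rangle$, define
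\[
J=2\lambda_1-\mathcal E(\phi_+)-\mathcal E(\phi_-)=\sum_x\phi(x)^2\big(2\xi(x)-\xi(x+h)-\xi(x-h)\big).
\]
For $T\ge25$ and $\chi(t)=\min\{1,\max\{t,0\}\}$, define the cutoff
\[
\Psi=\chi\big(a(\lambda_1-\hb)\big)\;\chi\big(a(\hb-\lambda_2)-T\big)\;\chi\Big(\theta-\max_{B^+\setminus B^\circ}\xi\Big).
\]
By \eqref{e:tail}, \eqref{e:minami} and \eqref{e:layer}, $\E\Psi\ge(e^{-1}-o(1))p\ge p/3$. On $\{\Psi>0\}$ we have $\lambda_1-\lambda_2\ge T/a$. We bound $\E[\Psi J]$ from both sides.

\emph{Step 2: Lower bound.} We work on $\{\Psi>0\}$. Let $f(x)=x\cdot h/|h|-\bar f$, with the constant $\bar f$ chosen so that $f\phi\perp\phi$. The right side of \eqref{e:GS} is at most $1$, so $\|f\phi\|_2^2\le a/T$. Therefore
\[
|h|\,\langle\phi,\phi_\pm\rangle=\sum_x\phi(x)\phi(x-h)\big(f(x)-f(x-h)\big)\le2\sqrt{a/T},
\]
and $\langle\phi,\phi_\pm\rangle\le2/5$.

By Lemma~\ref{l:patch}, $0\le\lambda_1(B^+)-\lambda_1\le Cw^{-2}$, and the spectral gap of $B^+$ is at least $T/(2a)$. Let $\psi$ be the principal eigenfunction of $B^+$. Every unit vector $\psi'$ supported in $B^+$ satisfies
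\[
\lambda_1(B^+)-\mathcal E(\psi')\ge\frac T{2a}\big(1-\langle\psi',\psi\rangle^2\big).
\]
Taking $\psi'=\phi$ shows that $\|\phi-\psi\|_2\to0$, so $\langle\phi_\pm,\psi\rangle\le1/2$. Taking $\psi'=\phi_\pm$ then gives $J\ge\frac{3T}{4a}-Cw^{-2}\ge\frac T{2a}$. Hence
\begin{equation}\label{e:Jlow}
\E[\Psi J]\ge\frac{Tp}{6a}.
\end{equation}

\emph{Step 3: Upper bound.} Let $\mathsf c=2v-v(\cdot+h)-v(\cdot-h)$. This is the covariance function of $\xi(\cdot+h)-\xi$, so $|\mathsf c|\le\mathsf c(0)\le2C_0/a^2$. Let $\partial^x$ denote the derivative in $\xi$ along the direction $\mathsf c(x-\cdot)$. The function $\phi(x)^2\Psi$ is Lipschitz, because the gap is bounded below where $\Psi>0$. Gaussian integration by parts gives
\[
\E[\Psi J]=\E\sum_x\phi(x)^2\,\partial^x\Psi+\E\Big[\Psi\sum_x\partial^x\big(\phi(x)^2\big)\Big].
\]
The cutoff $\Psi$ is $3a$-Lipschitz for the supremum norm and vanishes on $\{\lambda_1\le\hb\}$. So the first term is at most $3a\,\mathsf c(0)p$.

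For the second term, let $\mathsf G=\sum_{k\ge2}(\lambda_1-\lambda_k)^{-1}\phi_k\otimes\phi_k$, where $\phi_k$ are the eigenfunctions of $B$. First-order perturbation theory gives, on $\{\Psi>0\}$,
\[
\sum_x\partial^x\big(\phi(x)^2\big)=2\sum_{x,y}\mathsf c(x-y)\phi(x)\phi(y)\,\mathsf G(x,y)\le2\,\mathsf c(0)\|\mathsf G\|\le\frac{2a\,\mathsf c(0)}T .
\]
Here we used that the matrix $\mathsf c(x-y)\phi(x)\phi(y)$ is positive semidefinite, with trace $\mathsf c(0)$. Since $\E\Psi\le p$, we get $\E[\Psi J]\le10C_0\,p/a$. This contradicts \eqref{e:Jlow} when $T>60C_0$.
\end{proof}

\subsection{A potential with a long plateau}

\begin{proof}[Proof of Theorem~\ref{t:gen}(c)]
Let $\sigma^2=\kappa/a$, where $\kappa>0$ is a small constant, and set
\[
\xi=\sqrt{1-\sigma^2}\,\eta+\sigma\zeta .
\]
Here $\zeta$ is an i.i.d.\ standard Gaussian field, and $\eta$ is an independent centred stationary Gaussian field with covariance $\prod_i(1-\sqrt d\,|x_i|/\rho)_+$. Then $v\ge0$, $v$ vanishes for $|x|\ge\rho$, and
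\[
\sigma^2\le1-v(x)\le\sigma^2+d|x|/\rho\qquad(x\ne0).
\]
So \eqref{e:LR}, \eqref{e:SR} and \eqref{e:C} hold, with $d_L\sim a/\kappa$. By a union bound, whp $|\eta(x)-\eta(y)|\le a^{-2}$ for all $x,y\in Q_L$ with $|x-y|\le2\sqrt\rho$. Fix such an $\eta$, and let $\P_\eta$ be the conditional law.

Let $r=\lceil a\rceil$. Take the translates of $Q_{4r}$ along $r\Z^d$ that meet $Q_L$, moving those near the boundary inwards so that they lie in $Q_L$. Call them $C_i$, and let $Y_i=\lambda_1(C_i)$. The cubes split into $N_d$ classes of disjoint, non-adjacent cubes, where $N_d$ depends only on $d$. Every set $(x+Q_r)\cap Q_L$ lies in some $C_i$. Applying \eqref{e:IMS} to all translates of an $\ell^2$-normalised bump function of width $r$ gives
\[
\lambda_{1,L}\le\max_iY_i+Ca^{-2}.
\]

For a large constant $A$, choose $t_0$ with $\sum_i\P_\eta(Y_i>t_0)=A$. One class carries at least $A/N_d$ of this sum, and its variables are independent. By Chebyshev's inequality, we can fix $A$ so that at least two of them exceed $t_0$ with probability at least $0.9$. In that case $\lambda_{2,L}>t_0$.

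Each $C_i$ has at least $\rho^{1/4}$ cubes $C_{i'}$ within distance $\sqrt\rho$. For each of them, $\P_\eta(Y_i>t_0+a^{-2})\le\P_\eta(Y_{i'}>t_0)$. Therefore
\[
\P_\eta(Y_i>t_0+a^{-2})=:\bPhi(y_i)\le A\rho^{-1/4},\qquad\text{so that }y_i\ge c\sqrt a ,
\]
with $c$ depending only on $d$. As $Y_i$ is a $\sigma$-Lipschitz function of $\zeta$, isoperimetry and \eqref{e:gauss} give
\[
\sum_i\P_\eta\Big(Y_i>t_0+a^{-2}+\frac1{2a}\Big)\le\sum_i\bPhi(y_i)e^{-y_i/(2a\sigma)}\le Ae^{-c/(2\sqrt\kappa)} .
\]
Choose $\kappa$ so that the right side is at most $0.1$. Then
\[
\liminf_{L\to\infty}\P\big(a(\lambda_{1,L}-\lambda_{2,L})\le1\big)\ge0.8 .
\]
If the top of the spectrum were Poissonian, part (a) would force $\alpha_L\sim a$. The rescaled gap would then be asymptotically exponential of mean $1$, and this probability would tend to $1-e^{-1}<0.8$.
\end{proof}

\end{document}
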